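\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\cp}{\mathop{\rm Cap}\nolimits}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}

\title{THE KISSING NUMBER IN HIGH DIMENSIONS\\ AND IN DIMENSION FOUR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kissing number $k(n)$ is the largest number of unit balls with disjoint interiors that touch one unit ball in ${\bf R}^n$. We prove that
$k(n)\ge 0.895\,n^{3/2}(\log n)(2/\sqrt3)^n$ for all large $n$. This improves the bound of Campos, Jenssen, Michelen and Sahasrabudhe by a factor of about $1.65$. We also improve their bound for spherical codes of every acute angle, by a factor that tends to $2$ for small angles. The points are chosen at random, in the order of one coordinate and with a nonuniform density.

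In dimension four, where $k(4)=24$, we deduce from the known uniqueness theorem that the 24-cell is stable with a linear error term, and that it is the unique minimizer of the Riesz energy for all large exponents.
\end{abstract}

\section{Introduction}

The {\it kissing number} $k(n)$ is the largest number of unit balls in ${\bf R}^n$ that have disjoint interiors and touch a given unit ball. Apart from $k(1)=2$ and $k(2)=6$, only four values are known. Sch\"utte and van der Waerden \cite{SvdW} proved $k(3)=12$ in 1953. In 1979 Levenshtein \cite{Lev} and Odlyzko and Sloane \cite{OdS} obtained $k(8)=240$ and $k(24)=196560$ by Delsarte's method. In 2003 Musin \cite{Mus} extended that method and proved $k(4)=24$.

Bachoc and Vallentin \cite{BV} gave a second proof of Musin's theorem by semidefinite programming. In 2024 de Laat, Leijenhorst and de Muinck Keizer \cite{LLM} showed that the 24-cell is the only kissing arrangement of 24 balls in ${\bf R}^4$.

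To discuss general $n$, recall that a finite set in ${\bf S}^{n-1}$ is a {\it spherical $\psi$-code} if $x\cdot y\le\cos\psi$ for any two of its points. Let $A(n,\psi)$ be the largest size of such a code, so that $k(n)=A(n,\pi/3)$. Kabatiansky and Levenshtein \cite{KL} proved $k(n)\le 2^{(0.401+o(1))n}$. In 2026 the exponent was lowered to about $0.3966$ \cite{OAI,Sal}.

Let $s_n(\psi)$ be the fraction of ${\bf S}^{n-1}$ covered by a cap of angular radius $\psi$. The bound of Chabauty, Shannon and Wyner \cite{Cha,Sha,Wyn} is $A(n,\psi)\ge 1/s_n(\psi)$. For fixed $\psi<\pi/2$, Jenssen, Joos and Perkins \cite{JJP} gained a factor of order $n$, and Gil Fern\'andez, Kim, Liu and Pikhurko \cite{GKLP} improved the constant. The best earlier bound we know of is due to Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}:
$$A(n,\psi)\ge(1-o(1))\,\frac{n\log n}{2s_n(\psi)}. \eqno(1.1)$$
(Logarithms are natural.) For $\psi=\pi/3$ it reads
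$$k(n)\ge(0.5427\ldots-o(1))\,n^{3/2}(\log n)(2/\sqrt3)^n.$$
For packings of ${\bf R}^n$ the analogue of (1.1) has been surpassed by Klartag \cite{Kla}, whose construction uses lattices and has no known counterpart on the sphere at a fixed angle.

The authors of \cite{CJMS} derive (1.1) from a theorem on independent sets, and they suspect that this theorem can be improved by a factor of 2. That would match the prediction of Parisi and Zamponi \cite{PZ} for amorphous packings. They relate it to the open problem of improving the constant in Shearer's theorem \cite{She}.

In this paper we improve (1.1) at every acute angle. The gain is $1.65$ for the kissing number, and it tends to $2$ as $\psi\to0$. It comes from the geometry of the sphere. When a code is built point by point, a new point has to avoid only the earlier ones. If the points are added in the order of their first coordinate, then only a part of the cap around the new point can be occupied. On the sphere this part varies with the position of the point, and we compensate by varying the density of the code. We also sharpen the results of \cite{Mus,LLM} in dimension four.

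In Section 2 we derive the main theorem from two statements, Lemma A and Lemma B, and state the four-dimensional theorem. Section 3 contains a theorem on independent sets in ordered graphs. In Section 4 we apply it to the sphere and prove Lemma A. Lemma B is proved in Section 5. Section 6 treats dimension four and does not depend on Sections 3--5.

\section{The Main Theorem}

Fix $\psi\in(0,\pi/2)$ and put $z:=\cos\psi$. Let
$$c(\psi):=\frac{\pi}{\arccos(z-1)}\sqrt{\frac{(1+z)(2-z)}{2}}.$$
Both factors exceed 1, so $c(\psi)>1$. Also $c(\psi)\to2$ as $\psi\to0$.

A {\it profile} is a bounded continuous function $g:{\bf R}\to(0,\infty)$. For a profile $g$ and a number $T>0$ define
$$U_g(t):=\frac{e^{(1-z)t^2/2}}{\sin\psi}\int_0^\infty e^{-r^2/2}g(t-r)\,dr,\qquad
W_g(T):=\int_{-T}^{T}g(t)\,e^{-(1-z)t^2/2}\,dt,$$
$$R(g,T):=\frac{W_g(T)}{\max_{|t|\le T}U_g(t)}.$$

\medskip
\noindent{\bf Lemma A.} {\em For every profile $g$ and every $T>0$, as $n\to\infty$,
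$$A(n,\psi)\ge\big(R(g,T)-o(1)\big)\,\frac{n\log n}{2s_n(\psi)}.$$}

The proof of Lemma A is completed in Section 4.

\medskip
\noindent{\bf Lemma B.} {\em $(i)$ For every $\psi\in(0,\pi/2)$ there is a profile $g$ such that $R(g,T)\to c(\psi)$ as $T\to\infty$.

\noindent $(ii)$ For $\psi=\pi/3$ there are $g$ and $T$ with $R(g,T)>1.65$.}

\medskip
Lemma B is proved in Section 5.

\medskip
\noindent{\bf Main Theorem.} {\em For all sufficiently large $n$,
$$k(n)\ \ge\ 1.65\,\frac{n\log n}{2s_n(\pi/3)}\ \ge\ 0.895\,n^{3/2}(\log n)\left(\frac2{\sqrt3}\right)^n.$$
For every fixed $\psi\in(0,\pi/2)$, as $n\to\infty$,
$$A(n,\psi)\ge\big(c(\psi)-o(1)\big)\,\frac{n\log n}{2s_n(\psi)}.$$}

\begin{proof}
The first inequality follows from Lemma A and Lemma B$(ii)$. By the cap estimate (4.1) below,
$1/s_n(\pi/3)=(1+o(1))\sqrt{3\pi n/8}\,(2/\sqrt3)^n$. Since $0.825\sqrt{3\pi/8}=0.8954\ldots$, the second inequality follows. For the last one, apply Lemma A to the profile of Lemma B$(i)$ with $T$ arbitrarily large.
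\end{proof}

Now let $n=4$. Denote by $D\subset{\bf S}^3$ the set of the 24 vectors $(\pm e_i\pm e_j)/\sqrt2$, $i<j$. These are the vertices of the 24-cell.

\begin{theorem}
There are absolute constants $C$ and $\alpha_0$ with the following properties.

\noindent $(i)$ Let $\varepsilon\ge0$, and let $x_1,\ldots,x_{24}\in{\bf S}^3$ satisfy $x_i\cdot x_j\le 1/2+\varepsilon$ for $i\ne j$. Then there is an isometric copy $\{r_1,\ldots,r_{24}\}$ of $D$ with $|x_i-r_i|\le C\varepsilon$ for all $i$.

\noindent $(ii)$ For every $\alpha\ge\alpha_0$, the isometric copies of $D$ are the only configurations of $24$ points in ${\bf S}^3$ that minimize $\sum_{i<j}|x_i-x_j|^{-\alpha}$. The same holds for $\sum_{i<j}(1+x_i\cdot x_j)^\alpha$.
\end{theorem}

The case $\varepsilon=0$ of $(i)$ is the theorem of \cite{LLM}, which our proof uses. Moving one point of $D$ shows that the linear dependence on $\varepsilon$ is optimal. Some restriction on $\alpha$ is needed in $(ii)$: Cohn, Conway, Elkies and Kumar \cite{CCEK} showed that $D$ does not minimize the second energy for $\alpha=8$. For stability in dimensions 8 and 24, see B\"or\"oczky and Glazyrin \cite{BG}.

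\section{Independent sets in ordered graphs}

Let $G$ be a graph on $V=\{1,\ldots,M\}$. By $N(v)$ we denote the set of {\it earlier} neighbors of $v$, that is, of the neighbors $u<v$. For a function $p$ on $V$ and $S\subset V$ we write $p(S)=\sum_{v\in S}p(v)$.

\begin{theorem}
Let $m\ge10$ be an integer, $M\le e^m$, $0\le L\le m-1$, and $p:V\to[0,\infty)$. Suppose that for every vertex $v$ there is a set $B(v)\subset V$ containing $v$ such that

\smallskip
$(a)\quad p(N(v))\le L$;

$(b)\quad p(N(u)\cap N(v))\le m^{-5}$ for all $u\notin B(v)$;

$(c)\quad p(B(v))\le m^{-8}e^{-L-1}$.

\smallskip\noindent
Then $G$ has an independent set of size at least $(1-1/m)\,p(V)$.
\end{theorem}

The use of a codegree condition such as $(b)$ comes from \cite{CJMS}, where all neighbors of a vertex are counted. The random process below is, up to a small change, the one Martinsson \cite{Mar} introduced for triangle-free degenerate graphs. Allen, Dhawan and Noel \cite{ADN} obtained the sharp constant for degenerate graphs of girth at least five. Our graphs contain large cliques, and we control the process by high moments.

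\medskip
\noindent{\bf 3-A. The process.}
Put $w_0:=p$. At step $i=1,\ldots,M$ let $a_i:=w_{i-1}(i)$. With probability $a_i/(1+a_i)$ we {\it select} $i$ and put $w_i(v):=0$ for all $v$ with $i\in N(v)$. Otherwise we put $w_i(v):=(1+a_i)w_{i-1}(v)$ for these $v$. All other weights stay as they are.

A vertex of weight zero is never selected, so the selected vertices form an independent set. Each sequence $w_0(v),w_1(v),\ldots$ is a martingale on a finite probability space. Also $w_j(i)=a_i$ for all $j\ge i-1$.

Call $w_i$ {\it regular} if for all $v$ and all $u\notin B(v)$
$$w_i(N(v))\le L+1,\qquad w_i(N(u)\cap N(v))\le4m^{-5}. \eqno(3.1)$$
Let $\tau$ be the first $i$ for which $w_i$ is not regular, and let $\tau=M$ if there is no such $i$. Put $w:=w_\tau$. By $(a)$ and $(b)$ we have $\tau\ge1$. The function $w_{\tau-1}$ is regular, and for every $S\subset V$
$$\sum_{i\in S,\ i\le\tau}a_i\le w_{\tau-1}(S). \eqno(3.2)$$
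Taking $S=N(v)$ and using $1+a_i\le e^{a_i}$, and then $(c)$, we find that always
$$w(v)\le e^{L+1}p(v),\qquad w(B(v))\le m^{-8}. \eqno(3.3)$$

\medskip
\noindent{\bf 3-B. Moments.}
A sequence of vertices $v_1,\ldots,v_r$ is {\it separated} if $v_l\notin B(v_j)$ whenever $j<l$.

\begin{lemma}
If $v_1,\ldots,v_r$ is separated, then
$\ \E\prod_j w(v_j)\le e^{2r^2/m^5}\prod_j p(v_j)$.
\end{lemma}

\begin{proof}
Let $d_i$ be the number of $j$ with $i\in N(v_j)$. If $d_i=0$, step $i$ does not change the product of the weights of the $v_j$. If $d_i\ge1$, it multiplies this product by $(1+a_i)^{d_i}$ with probability $1/(1+a_i)$, and by zero otherwise. Hence
$$Y_l:=\prod_{j=1}^r w_l(v_j)\,\prod_{i\le l}(1+a_i)^{-\max(d_i-1,0)}$$
is a martingale, and $\E Y_\tau=\prod_jp(v_j)$. Since $\max(d-1,0)\le\binom d2$, (3.2) and (3.1) give
$$\sum_{i\le\tau}a_i\max(d_i-1,0)\le\sum_{j<l}w_{\tau-1}\big(N(v_j)\cap N(v_l)\big)\le 2r^2m^{-5}.$$
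Therefore $\prod_jw(v_j)\le e^{2r^2/m^5}Y_\tau$.
\end{proof}

\begin{lemma}
Let $q:=m^3$. For every $S\subset V$,
$$\E\,w(S)^q\le e^{2m}\big(p(S)+m^{-5}\big)^q.$$
\end{lemma}

\begin{proof}
Expand $w(S)^q$ as a sum over $(v_1,\ldots,v_q)\in S^q$. Going from left to right, call a position $l$ {\it leading} if $v_l\notin B(v_j)$ for every leading position $j<l$. The leading entries form a separated sequence. Every other entry lies in the union of the sets $B(v_j)$ with $j$ leading. By (3.3), this union has $w$-weight at most $qm^{-8}=m^{-5}$. Summing first over the entries that are not leading, we get
$$w(S)^q\le\sum_{r=1}^q\binom qr m^{-5(q-r)}
\sum_{\substack{(v_1,\ldots,v_r)\in S^r\\ \text{separated}}}\ \prod_{j=1}^r w(v_j).$$
By Lemma 1, the expectation of the inner sum is at most $e^{2q^2/m^5}p(S)^r=e^{2m}p(S)^r$. The binomial theorem completes the proof.
\end{proof}

\medskip
\noindent{\bf 3-C. Proof of Theorem 2.}
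By Markov's inequality, Lemma 2 and $(a)$,
$$\Prob\big(w(N(v))>L+1\big)\le e^{2m}\left(1-\frac{1-m^{-5}}{L+1}\right)^q\le e^{2m-m^2+1}\le e^{-m^2/2}.$$
In the same way, $(b)$ gives for $u\notin B(v)$
$$\Prob\big(w(N(u)\cap N(v))>4m^{-5}\big)\le e^{2m}2^{-q}\le e^{-m^2/2}.$$
Let $F$ be the event that $w$ is not regular. There are at most $M^2\le e^{2m}$ conditions in (3.1), so $\Prob(F)\le e^{2m-m^2/2}$. By (3.3),
$$\E\big(w(V){\bf 1}_F\big)\le e^{3m-m^2/2}p(V)\le e^{-2m}p(V).$$
On the other hand, $\E\,w(V)=p(V)$ by optional stopping. Outside $F$ we have $\tau=M$ and $a_i=w(i)\le m^{-8}$ for all $i$. So the expected number of selected vertices is
$$\E\sum_{i=1}^M\frac{a_i}{1+a_i}\ \ge\ \frac{\E\big(w(V)(1-{\bf 1}_F)\big)}{1+m^{-8}}\ \ge\ \frac{1-e^{-2m}}{1+m^{-8}}\,p(V)\ \ge\ \Big(1-\frac1m\Big)p(V).$$
This proves Theorem 2.\qed

\section{Sweeping the sphere}

In this section $\psi$, $g$ and $T$ are fixed and $n\to\infty$. We write $\gamma_b$ for the density of the normal law with mean $0$ and variance $b$, and $\sigma$ for the uniform probability measure on ${\bf S}^{n-1}$.

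\medskip
\noindent{\bf 4-A. Caps and heights.}
Let $\cp(x,a):=\{y\in{\bf S}^{n-1}:x\cdot y\ge a\}$ and $S(a):=\sigma(\cp(x,a))$. Thus $s_n:=s_n(\psi)=S(z)$. A coordinate of a uniform point has density $(1+o(1))\sqrt{n/2\pi}\,(1-a^2)^{(n-3)/2}$. Integration gives the standard estimate
$$S(a)=(1+o(1))\,\frac{(1-a^2)^{(n-1)/2}}{a\sqrt{2\pi n}}, \eqno(4.1)$$
uniformly for $a$ in compact subsets of $(0,1)$. Put $\delta:=n^{-2}$. Then $S(z-\delta)=(1+o(1))s_n$.

The {\it height} of a point $x\in{\bf S}^{n-1}$ is
$$t(x):=\kappa\sqrt n\;x\cdot e_1,\qquad\mbox{where }\ \kappa:=\sqrt{z/(1-z^2)}.$$
The height of a uniform point converges in distribution to the law with density $\gamma_{\kappa^2}$.

\begin{lemma}
Suppose that $x=x^{(n)}\in{\bf S}^{n-1}$ and $t(x)\to t$ along a sequence of dimensions. Let $y$ be uniform in $\cp(x,z-\delta)$. Then $t(y)$ converges in distribution to the normal law with mean $zt$ and variance $z$.
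\end{lemma}

\begin{proof}
Write $y=ax+\sqrt{1-a^2}\,\xi$, where $a=x\cdot y$ and $\xi$ is uniform on the unit sphere of $x^\perp$. By (4.1), $a\to z$ in probability. The projection of $e_1$ to $x^\perp$ has length $1-o(1)$, so $\sqrt n\,\xi\cdot e_1$ is asymptotically standard normal. It remains to note that
$t(y)=a\,t(x)+\kappa\sqrt{1-a^2}\,\sqrt n\,\xi\cdot e_1$ and $\kappa^2(1-z^2)=z$.
\end{proof}

Multiplying $g$ by a constant, we may assume that $\max_{|t|\le T}U_g(t)=1$. Define a bounded function $f$ by
$$f(r):=\frac{g(r)\,e^{-(1-z)r^2/2}}{\gamma_{\kappa^2}(r)}\ \ \mbox{ for } |r|\le T,\qquad f(r):=0\ \ \mbox{ for } |r|>T.$$
Then
$$\int_{\bf R} f(r)\,\gamma_{\kappa^2}(r)\,dr=W_g(T)=R(g,T). \eqno(4.2)$$
Expanding the exponents, we see that
$$\frac{\gamma_z(r-zt)}{\gamma_{\kappa^2}(r)}\,e^{-(1-z)r^2/2}=\frac{e^{rt-r^2/2-zt^2/2}}{\sin\psi}=\frac{e^{(1-z)t^2/2}}{\sin\psi}\,e^{-(t-r)^2/2}.$$
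Consequently,
$$\int_{-\infty}^t f(r)\,\gamma_z(r-zt)\,dr\le U_g(t)\le1\quad\mbox{for }|t|\le T. \eqno(4.3)$$

\medskip
\noindent{\bf 4-B. The graph.}
Let $\Omega:=\{x\in{\bf S}^{n-1}:|t(x)|\le T\}$. Let $V$ be a maximal subset of $\Omega$ with pairwise Euclidean distances at least $\delta$. By comparison of volumes, $|V|\le(3/\delta)^n$. Partition $\Omega$ into measurable cells $Q_v$, $v\in V$, so that every point of $Q_v$ is within distance $\delta$ of $v$.

Order $V$ by nondecreasing height, and join distinct points $u,v$ if $u\cdot v>z$. An independent set of this graph is a spherical $\psi$-code.

Fix $\eta\in(0,1/2)$ and put
$$m:=n^2,\qquad L:=(1-\eta)\,\frac{n\log n}2,\qquad \lambda:=(1-2\eta)\,\frac{n\log n}{2s_n},\qquad \rho:=\frac{\log n}{\sqrt n},$$
$$p(v):=\lambda\int_{Q_v}f(t(y))\,d\sigma(y),\qquad B(v):=\{u\in V:|u-v|\le\rho\}.$$
The scale $\rho$ is the one used in \cite{CJMS}. For large $n$ we have $|V|\le e^m$ and $L\le m-1$.

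\medskip
\noindent{\bf 4-C. Proof of Lemma A.}
We check the three conditions of Theorem 2 for large $n$.

$(a)$ Let $v=v^{(n)}$ maximize $p(N(v))$. If $y$ lies in the cell of an earlier neighbor of $v$, then $y\in\cp(v,z-\delta)$ and $t(y)\le t(v)+\kappa\sqrt n\,\delta$. Hence
$$p(N(v))\le\lambda\,S(z-\delta)\ \E\Big(f(t(y))\,{\bf 1}\{t(y)\le t(v)+\kappa\sqrt n\,\delta\}\Big),$$
where $y$ is now uniform in $\cp(v,z-\delta)$. Every sequence of dimensions has a subsequence along which $t(v)$ tends to some $t\in[-T,T]$. The function $f$ is bounded and has only two discontinuities, and $\sqrt n\,\delta\to0$. So, by Lemma 3, along this subsequence the expectation tends to the left side of (4.3). It follows that $p(N(v))\le(1+o(1))\lambda s_n\le L$.

$(b)$ Let $|u-v|>\rho$, so that $|u+v|<2\sqrt{1-\rho^2/4}$. If $y$ lies in the cell of a common neighbor of $u$ and $v$, then $y\cdot(u+v)\ge2(z-\delta)>0$. Therefore
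$$y\cdot\frac{u+v}{|u+v|}\ge(z-\delta)\Big(1+\frac{\rho^2}8\Big)\ge z\Big(1+\frac{\rho^2}{10}\Big).$$
By (4.1), the set of such $y$ has measure at most $2s_n\exp(-z^2\rho^2(n-1)/10)$. Thus
$$p(N(u)\cap N(v))=O\big(n\log n\cdot e^{-z^2(\log n)^2/20}\big),$$
which is less than $n^{-10}=m^{-5}$.

$(c)$ The cells of the points of $B(v)$ lie within distance $2\rho$ of $v$. A cap of acute angular radius $\theta$ has measure at most $\sin^{n-1}\theta$, so these cells have total measure at most $(2\rho)^{n-1}$. Since $\lambda=e^{O(n)}$,
$$p(B(v))\le\exp\Big(-\frac{n\log n}2+O(n\log\log n)\Big)\le m^{-8}e^{-L-1}.$$

Theorem 2 and (4.2) now give
$$A(n,\psi)\ge(1-n^{-2})\,\lambda\int f(t(y))\,d\sigma(y)=(1-2\eta)\big(R(g,T)+o(1)\big)\frac{n\log n}{2s_n}.$$
As $\eta$ can be arbitrarily small, Lemma A follows.\qed

\section{The choice of the profile}

\noindent{\bf 5-A. A family of profiles.}
Let $Z_0,Z_1,Z_2$ be independent standard normal variables. For $b>1$ let $g=g_b$ be the density of
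$$\sqrt{b-1}\,Z_0-|Z_1|.$$
It is bounded, continuous and positive. Put
$$\beta:=\arctan\sqrt{\frac{b+1}{b-1}}=\frac12\arccos\Big(-\frac1b\Big).$$

\begin{lemma}
For $g=g_b$ we have
$$W_g(T)=\frac{\Prob\big(|Z_0|\le T\sqrt{1-z+1/b}\,\big)}{\sqrt{1+b(1-z)}}, \eqno(5.1)$$
$$U_g(t)=\frac{2}{\pi\sqrt{b+1}\,\sin\psi}\int_0^\beta\exp\left(\frac{t^2}2\Big(1-z-\frac1b-\frac{\tan^2\varphi}{b(b+1)}\Big)\right)d\varphi. \eqno(5.2)$$
\end{lemma}

\begin{proof}
The even part $(g(t)+g(-t))/2$ is the density of $\sqrt{b-1}\,Z_0+Z_1$, which is $\gamma_b$. So $g$ may be replaced by $\gamma_b$ in the definition of $W_g(T)$, and (5.1) follows.

For (5.2) we use a classical Gaussian integral. Let $\Phi$ be the standard normal distribution function. For real $x$, the number $4\Phi(x)\Phi(-x)=1-(2\Phi(x)-1)^2$ is the Gaussian measure of the complement of the square $[-|x|,|x|]^2$. In polar coordinates it equals $\frac4\pi\int_0^{\pi/4}e^{-x^2/(2\cos^2\theta)}d\theta$. With $u=\tan\theta$ we get
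$$\E\,e^{x(|Z_2|-|Z_1|)}=4e^{x^2}\Phi(x)\Phi(-x)=\frac4\pi\int_0^1e^{x^2(1-u^2)/2}\,\frac{du}{1+u^2}.$$
Thus $|Z_2|-|Z_1|$ is a mixture of centered normal variables with variances $1-u^2$. The integral $\int_0^\infty e^{-r^2/2}g(t-r)\,dr$ is $\sqrt{\pi/2}$ times the density of $\sqrt{b-1}\,Z_0-|Z_1|+|Z_2|$ at $t$. Hence it equals
$$\frac2\pi\int_0^1\exp\Big(-\frac{t^2}{2(b-u^2)}\Big)\frac{du}{(1+u^2)\sqrt{b-u^2}}.$$
Substitute $\tan\varphi=u\sqrt{b+1}/\sqrt{b-u^2}$. Then $\varphi$ runs over $[0,\beta]$, and
$$d\varphi=\frac{\sqrt{b+1}\;du}{(1+u^2)\sqrt{b-u^2}},\qquad \frac1{b-u^2}=\frac1b+\frac{\tan^2\varphi}{b(b+1)}.$$
This gives (5.2).
\end{proof}

In particular, if $U_g(t)\le U_g(0)$ for $|t|\le T$, then
$$R(g_b,T)=\frac{\pi\sin\psi}{2\beta}\sqrt{\frac{b+1}{1+b(1-z)}}\ \ \Prob\big(|Z_0|\le T\sqrt{1-z+1/b}\,\big). \eqno(5.3)$$

\medskip
\noindent{\bf 5-B. Proof of Lemma B.}
$(i)$ Take $b=1/(1-z)$. The exponent in (5.2) is then nonpositive, so (5.3) holds for every $T$. We have $2\beta=\arccos(z-1)$ and $(b+1)\sin^2\psi=(1+z)(2-z)$. Hence $R(g_b,T)\to c(\psi)$ as $T\to\infty$.

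$(ii)$ Let $z=1/2$. Take $b=9/4$ and $T^2=39/4$. Then
$$\tan\beta=\sqrt{13/5},\qquad\beta=1.01567\ldots,\qquad (\tan\beta)/\beta=1.5875\ldots$$
Let $\varphi$ be uniform on $[0,\beta]$, and put $Y:=13/32-\tan^2\varphi$ and $y:=8t^2/117$. By (5.2), $U_g(t)/U_g(0)=\E\,e^{yY}$. The condition $|t|\le T$ means $0\le y\le2/3$. We have
$$\E\tan^2\varphi=\frac{\tan\beta}\beta-1=0.5875\ldots,\qquad
\E\tan^4\varphi=1-\frac2{15}\,\frac{\tan\beta}\beta=0.7883\ldots,$$
and so $\E Y<-0.18$ and $\E Y^2<0.48$.

The function $(e^x-1-x)/x^2=\int_0^1(1-u)e^{ux}du$ increases on ${\bf R}$, and at $x=13/48$ it is less than $0.55$. Since $yY\le13/48$, for $0\le y\le 2/3$ we get
$$\E\,e^{yY}\le1-0.18\,y+0.55\cdot0.48\,y^2\le1-0.18\,y+0.176\,y\le1.$$
Thus (5.3) applies. Here $T^2(1-z+1/b)=221/24>9$, so
$$R(g_b,T)\ge\frac{\pi\sqrt3}{4\beta}\sqrt{\frac{26}{17}}\ \Prob(|Z_0|\le3)>1.656\cdot0.997>1.65.$$
Lemma B is proved.\qed

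\section{The 24-cell}

We use the following theorem of de Laat, Leijenhorst and de Muinck Keizer \cite{LLM}, whose proof is computer-assisted: {\em every spherical $\pi/3$-code of $24$ points in ${\bf S}^3$ is isometric to $D$.}

\medskip
\noindent{\bf 6-A. First-order rigidity.}
A pair $r,r'\in D$ is an {\it edge} if $r\cdot r'=1/2$. For a family $u=(u_r)_{r\in D}$ of vectors with $u_r\cdot r=0$, put
$$e(r,r'):=u_r\cdot r'+u_{r'}\cdot r,\qquad \|u\|^2:=\sum_r|u_r|^2.$$
The next lemma, and the use of hexagons to prove it, are known from Cohn, Jiao, Kumar and Torquato \cite{CJKT}. We include a short proof.

\begin{lemma}
If $e(r,r')\le0$ for all edges, then $u_r=Kr$ for some skew-symmetric matrix $K$.
\end{lemma}

\begin{proof}
Any $r,r'\in D$ with $r\cdot r'=\pm1/2$ belong to a regular hexagon $r_0,\ldots,r_5\in D$ on a great circle. Let $\omega_j$ be the component of $u_{r_j}$ along this oriented circle. Then $e(r_j,r_l)=(\omega_j-\omega_l)\sin((l-j)\pi/3)$. The assumption gives $\omega_0\le\omega_1\le\ldots\le\omega_5\le\omega_0$. Hence $e(r,r')=0$ whenever $r\cdot r'=\pm1/2$.

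Adding $e(r,r')=0$ and $e(-r,r')=0$, we see that $u_r+u_{-r}$ is orthogonal to the eight vectors $r'$ with $r\cdot r'=1/2$. They span ${\bf R}^4$, so $u_{-r}=-u_r$.

The three ways to split the coordinates into two pairs divide $D$ into sets $D_1,D_2,D_3$. Each consists of an orthonormal basis and its negative, and vectors from different sets have inner product $\pm1/2$. So $u_r=K_ir$ on $D_i$ for some matrices $K_i$, and $K_i+K_j^{\sf T}=0$ for $i\ne j$. Thus the three matrices are equal and skew-symmetric.
\end{proof}

Let $H$ be the space of those $u$ that are orthogonal to all families $(Kr)_{r\in D}$ with $K$ skew-symmetric. By Lemma 5 and compactness of the unit sphere of $H$, there is $c_0\in(0,1)$ such that
$$\max_{\rm edges}\ e(r,r')\ge c_0\|u\|\quad\mbox{for all }u\in H. \eqno(6.1)$$

\medskip
\noindent{\bf 6-B. Proof of Theorem 1.}
For a configuration $X$ of 24 points of ${\bf S}^3$, let $d=d(X)$ be the minimum of $\big(\sum_r\dist(x_r,r)^2\big)^{1/2}$ over all isometric images of $X$ and all labelings $(x_r)_{r\in D}$. Here $\dist$ is the angular distance. We replace $X$ by a labeled image that attains the minimum.

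Suppose $d\le c_0/4$. Let $x_r(\theta)$, $0\le\theta\le1$, be the shortest geodesic from $r$ to $x_r$, traversed at constant speed, and let $u_r:=x_r'(0)$. Then $\|u\|=d$. The derivative of $\sum_r\dist(x_r,e^{aK}r)^2$ at $a=0$ is $-2\sum_ru_r\cdot Kr$. It vanishes by minimality, so $u\in H$.

The functions $t_{rr'}(\theta):=x_r(\theta)\cdot x_{r'}(\theta)$ satisfy
$$t_{rr'}'(0)=e(r,r'),\qquad|t_{rr'}'|\le2d,\qquad|t_{rr'}''|\le2d^2. \eqno(6.2)$$
By (6.1), there is an edge for which
$$t_{rr'}(0)=1/2,\qquad t_{rr'}'(\theta)\ge c_0d-2d^2\ge c_0d/2\quad\mbox{ for }0\le\theta\le1. \eqno(6.3)$$

$(i)$ If $d\le c_0/4$, then (6.3) gives $\varepsilon\ge c_0d/2$. On the compact set of configurations with $d\ge c_0/4$, the continuous function $\max_{i\ne j}x_i\cdot x_j-1/2$ is positive by \cite{LLM}. So it has a positive minimum there, while $d\le\pi\sqrt{24}$. In both cases $d\le C\varepsilon$ with an absolute constant $C$.

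$(ii)$ Let $h(t)$ be either $(2-2t)^{-1/2}$ or $2(1+t)/3$. Up to a positive factor, the energy is $\sum_{i<j}h(x_i\cdot x_j)^\alpha$. On $[-1,1)$ the function $h$ is nonnegative, increasing and convex, with $h(1/2)=1$ and $h'(1/2)\ge2/3$.

A minimizer $X$ exists by lower semicontinuity. The energy of $D$ is at most $\binom{24}2=276$, so $h(x_i\cdot x_j)\le276^{1/\alpha}$ for all $i\ne j$. Hence $x_i\cdot x_j\le1/2+O(1/\alpha)$, and the proof of $(i)$ gives $d=O(1/\alpha)$. In particular, (6.2) and (6.3) hold for large $\alpha$.

Let $F(\theta):=\sum h(t_{rr'}(\theta))^\alpha$, the sum being over all pairs. For each $r\in D$ the map $x\mapsto2(x\cdot r)r-x$ preserves $D$, fixes $r$, and acts as $-1$ on $r^\perp$. So at $D$ the gradient of the energy with respect to the point $r$ has no tangential part, and $F'(0)=0$. Next,
$$F''=\alpha(\alpha-1)\sum h^{\alpha-2}\,(h')^2\,(t_{rr'}')^2+\alpha\sum h^{\alpha-1}\big(h''\,(t_{rr'}')^2+h'\,t_{rr'}''\big),$$
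where $h,h',h''$ are evaluated at $t_{rr'}(\theta)$. By (6.2), all $t_{rr'}(\theta)$ are at most $1/2+O(1/\alpha)$. So $h^{\alpha-1}$, $h'$ and $h''$ are bounded, and the second sum is $O(d^2)$. All terms of the first sum are nonnegative, and the edge from (6.3) contributes at least $(c_0d/3)^2$. Therefore
$$F''(\theta)\ge\big(c_0^2\,\alpha(\alpha-1)/9-O(\alpha)\big)\,d^2\quad\mbox{for }0\le\theta\le1,$$
with an absolute implied constant. If $\alpha$ is large and $d>0$, then $F(1)>F(0)$, which contradicts the minimality of $X$. Hence $d=0$.\qed

\section{Concluding remarks}

The natural goal for random constructions of this kind is the full factor of 2 over (1.1), that is,
$$A(n,\psi)\ge(1-o(1))\,\frac{n\log n}{s_n(\psi)}\quad\mbox{for every fixed }\psi\in(0,\pi/2).$$
We have not proved this. The Main Theorem approaches the constant 1 as $\psi\to0$, and it gives $0.825$ in place of the earlier $0.5$ at $\psi=\pi/3$. The loss is the price of a nonuniform density, which makes close pairs of points more frequent. The base $2/\sqrt3$ of the exponential is unchanged, and our bound is asymptotic: we claim no new record in any particular small dimension.

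The constants $C$ and $\alpha_0$ of Theorem 1 come from a compactness argument, and we have not estimated them. It would be interesting to know for exactly which exponents the 24-cell minimizes the two energies.

\section*{Appendix. How the profile was found}

This appendix is heuristic and is not used in the proofs.

The function $U_g(t)$ measures how crowded the cap around a new point of height $t$ is, so one would like it to be constant. This asks that the convolution of $g$ with the density of $|Z_2|$ be a multiple of $\gamma_{1/(1-z)}$. The term $-|Z_1|$ in the definition of $g_b$ makes this convolution even. Its variance is $b+1-4/\pi$. For $z=1/2$, matching the variances suggests $b=1+4/\pi\approx2.27$, and $9/4$ is a convenient nearby value. A formal solution of the convolution equation by the Fourier transform gives a ratio of about $1.67$. So we expect little further gain from a better profile.

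\end{document}
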